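\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\title{Persistence of MA(1) sequences with Laplace innovations:\\
a short proof by a $2\times2$ matrix $q$-exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aurzada and Raschel computed the persistence probabilities of the moving average $X_i-\theta X_{i-1}$ with asymmetric Laplace innovations. By two separate recursive calculations, they obtained $q$-exponential functions for $\theta>0$ and $q$-trigonometric functions for $\theta<0$. We show that both results say that the two coordinates of one vector are equal, and we prove this in half a page. The argument covers all parameter values at once and uses only conditioning, the integral of an exponential, and a geometric series.
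\end{abstract}

\section{The theorem and its history}

Fix $\theta\ne0$ and $\xi\in[0,1]$, and write
\[
a=1-\xi,\qquad b=\xi,\qquad q=|\theta|.
\]
Let $X_0,X_1,\dots$ be i.i.d.\ with density $f(x)=ae^{-x}\ind_{x>0}+be^{x}\ind_{x<0}$. Put
\[
A_n=\{X_i>\theta X_{i-1}\text{ for }1\le i\le n\},\qquad
p_n=p_n^{\theta,\xi}=\PP(A_n),\qquad P(z)=\sum_{n\ge1}p_nz^n .
\]
In particular $p_0=1$. (For $\theta=0$, trivially $p_n=a^n$.) We use the notation
\[
[k]=1+q+\dots+q^{k-1},\qquad [k]!=[1][2]\cdots[k],\qquad (t;q)_k=\prod_{j=0}^{k-1}(1-tq^j),
\]
with $[0]=0$ and $[0]!=1$, and
\[
e_q(z)=\sum_{k\ge0}\frac{z^k}{[k]!},\qquad
\cos_q z=\sum_{k\ge0}\frac{(-1)^kz^{2k}}{[2k]!},\qquad
\sin_q z=\sum_{k\ge0}\frac{(-1)^kz^{2k+1}}{[2k+1]!}.
\]
Since $p_n\le1\le[k]!$, all these series converge for $|z|<1$. As in \cite{AR}, Stanley's $q$-zigzag numbers $E_j(q)$ (see \cite{St}) are defined by
\begin{equation}\label{zigzag}
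1+\sum_{j\ge1}E_j(q)\frac{z^j}{[j]!}=\frac{1}{\cos_q z}+\frac{\sin_q z}{\cos_q z}.
\end{equation}

The following statement comprises both main theorems of \cite{AR}, with the original labels.

\begin{theorem}[Aurzada and Raschel {\cite[Theorems 1 and 2]{AR}}]\label{main}
Let $n\ge1$ and $z\in\mathbb C$ with $0<|z|<1$. If $\theta>0$, then:
\begin{itemize}
\item[\rm(a)] $p_n^{\theta,\xi}=p_n^{1/\theta,1-\xi}$.
\item[\rm(b)] $p_n^{1,\xi}=1/(n+1)!$.
\item[\rm(c)] $p_n^{\theta,1}=\theta^{n(n+1)/2}/[n+1]!$ and $p_n^{\theta,0}=1/[n+1]!$.
\item[\rm(d)] For $\theta\ne1$ and $\xi<1$,
$\displaystyle\ p_n=\frac{(-b/a;\theta)_{n+1}}{(\theta;\theta)_{n+1}}\,(1-\theta)^{n+1}a^{n+1}$.
\item[\rm(e)] $\displaystyle P(z)=\frac1z\left(\frac{e_q(az)}{e_q(-bz)}-1\right)-1$.
\end{itemize}
If $\theta<0$, then, with $s=\sqrt{ab}$ and $\delta=\sqrt{a/b}$:
\begin{itemize}
\item[\rm(f)] $p_n^{\theta,\xi}=p_n^{1/\theta,\xi}$.
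\item[\rm(g)] For $\theta=-1$ and $\xi=\frac12$,
$\displaystyle\ P(z)=\frac2z\,\frac{\sin(z/2)}{\cos(z/2)-\sin(z/2)}-1$.
\item[\rm(h)] $\displaystyle P(z)=\frac1{sz}\,\frac{\sin_q(sz)}{\cos_q(sz)-\delta\sin_q(sz)}-1$, extended by continuity to $\xi\in\{0,1\}$.
\item[\rm(i)] For $0<\xi<1$,
$\displaystyle\ p_n=s^n\sum_{r=1}^{n+1}\delta^{r-1}
\sum_{\substack{j_1+\dots+j_r=n+1\\ j_1,\dots,j_r\ge1\text{ odd}}}\ \prod_{k=1}^r\frac{E_{j_k}(q)}{[j_k]!}$.
\end{itemize}
\end{theorem}

\paragraph{Previous work.}
Majumdar and Dhar \cite{MD} derived a nonlocal differential equation for the generating function. For symmetric innovations they proved (a), (b), (f) and (g), and they solved the equation for the symmetric uniform law.

The only earlier proof of Theorem~\ref{main} that I know is the one in \cite{AR}. For each $n$, it expands the persistence probability from a given starting point as a sum of exponentials with recursively defined coefficients. For $\theta>0$, it solves an auxiliary convolution recursion and then sums a second generating function. For $\theta<0$, it starts afresh with two coupled triangular arrays and a further sequence. It encodes the arrays in two infinite families of generating functions and eliminates these over several pages. Aurzada and Worf \cite{AW} take the formulas of \cite{AR} as their starting point to find sharp asymptotics and the process conditioned to stay positive.

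\paragraph{What is new.}
We replace both calculations by a single identity, Proposition~\ref{key}, whose proof is the same for both signs of $\theta$. The idea is to fold the real line at $0$ and to integrate the Majumdar--Dhar equation \emph{inward from both infinities}, using the unknown generating function itself as the boundary value at $-\infty$. In \cite{AR}, the integrals on the negative half-line are anchored at $0$. Each step then creates a new constant, and the auxiliary recursions keep track of these constants. An integral anchored at infinity maps one exponential to one exponential, so those recursions never arise.

Three other ingredients are not new. Equation \eqref{renewal} is the integrated form of \cite[eq.~(24)]{MD}. The elementary integration \eqref{powers} is also made in \cite{AR}, for $\theta>0$ on the positive half-line, and series in the same exponentials occur in the eigenfunctions of \cite{AW}. The short steps in Section~\ref{rest} are standard and are credited there. Everything is proved below; no result of these papers is assumed.

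\section{One identity for both signs of $\theta$}

Set
\[
F(z)=1+\sum_{n\ge0}p_nz^{n+1},\qquad\text{so that}\qquad P(z)=\frac{F(z)-1}{z}-1,
\]
and let
\[
M=\begin{pmatrix}a&0\\0&-b\end{pmatrix}\ \text{ if }\theta>0,
\qquad
M=\begin{pmatrix}0&a\\-b&0\end{pmatrix}\ \text{ if }\theta<0 .
\]

\begin{proposition}\label{key}
For $|z|<1$, the two coordinates of the vector $e_q(zM)\dbinom{1}{F(z)}$ are equal.
\end{proposition}

\begin{proof}
Fix $z$. For $x\in[-\infty,\infty)$ let
\[
G(x)=1+\sum_{n\ge0}z^{n+1}\,\PP(X_0>x,\ A_n).
\]
Then $|G|\le1/(1-|z|)$ and $G(-\infty)=F(z)$. For $n\ge1$, the conditional probability of $A_n$ given $X_0=y$ is $\PP(X_0>\theta y,\ A_{n-1})$. Hence
\begin{equation}\label{renewal}
G(x)=1+z\int_x^\infty G(\theta y)f(y)\,dy .
\end{equation}
Let $x\ge0$. Write \eqref{renewal} at $x$, and subtract \eqref{renewal} at $-\infty$ from \eqref{renewal} at $-x$. This gives
\begin{equation}\label{fold}
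G(x)=1+az\int_x^\infty G(\theta y)e^{-y}dy,\qquad
G(-x)=F(z)-bz\int_x^\infty G(-\theta y)e^{-y}dy .
\end{equation}
By the definition of $M$, these two equations read $V=w+zM\,TV$ on $[0,\infty)$, where
\[
V(x)=\binom{G(x)}{G(-x)},\qquad w=\binom1{F(z)},\qquad
(T\varphi)(x)=\int_x^\infty\varphi(qy)\,e^{-y}dy ,
\]
and $T$ acts on each coordinate. Neither $T$ nor $M$ increases the supremum norm, and they commute. So iterating the equation $N$ times leaves a remainder $(zM)^NT^NV$ that tends to $0$, and
\begin{equation}\label{series}
V(x)=\sum_{k\ge0}(T^k1)(x)\,(zM)^kw .
\end{equation}
Since $1+q[k]=[k+1]$, the operator $T$ maps $e^{-[k]x}$ to $e^{-[k+1]x}/[k+1]$. Thus
\begin{equation}\label{powers}
(T^k1)(x)=e^{-[k]x}/[k]!\,.
\end{equation}
Therefore $e_q(zM)w=V(0)$, and both coordinates of $V(0)$ equal $G(0)$.
\end{proof}

\paragraph{Proof of (e).}
For $\theta>0$ the matrix $M$ is diagonal, and Proposition~\ref{key} says
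\begin{equation}\label{pos}
e_q(az)=e_q(-bz)\,F(z).
\end{equation}
The case $a=0$, $b=1$ shows that, for every $q>0$, the function $e_q$ has no zero in the open unit disc. So we may divide by $e_q(-bz)$, which gives (e).\qed

\paragraph{Proof of (h) and (g).}
For $\theta<0$ we have $M^2=-s^2I$. Hence $e_q(zM)=CI+SM$, where
\begin{equation}\label{CS}
C=\sum_{k\ge0}\frac{(-ab)^kz^{2k}}{[2k]!}=\cos_q(sz),\qquad
S=\sum_{k\ge0}\frac{(-ab)^kz^{2k+1}}{[2k+1]!}=\frac{\sin_q(sz)}s ,
\end{equation}
with $S=z$ if $s=0$. Proposition~\ref{key} says $C+aSF=CF-bS$. As $a+b=1$, this is
\begin{equation}\label{neg}
(C-aS)(F-1)=S .
\end{equation}
If $C-aS$ vanished, then \eqref{neg} would give $S=C=0$, whereas $C+isS=e_q(isz)\ne0$. So $F-1=S/(C-aS)$ for all $\xi\in[0,1]$, and this expression is continuous in $\xi$. Since $a/s=\delta$ for $0<\xi<1$, this is (h). Part (g) is the case $q=\delta=1$, $s=\frac12$.\qed

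\section{The coefficients and the symmetries}\label{rest}

\paragraph{Proof of (b), (c) and (d).}
Let $\theta>0$. Since $(q;q)_{n+1}=(1-q)^{n+1}[n+1]!$, all three statements are cases of
\begin{equation}\label{product}
p_n=\frac{1}{[n+1]!}\prod_{j=0}^n(a+bq^j).
\end{equation}
For $q=1$, equation \eqref{pos} gives $F(z)=e^z$, which proves \eqref{product}. For $q\ne1$ we follow the classical proof of the $q$-binomial theorem (cf.\ \cite[\S1.3]{GR}), working with formal power series. From $q^k=1-(1-q)[k]$ we get $e_q(qz)=(1-(1-q)z)\,e_q(z)$. So \eqref{pos} implies
\[
\bigl(1+(1-q)bz\bigr)F(qz)=\bigl(1-(1-q)az\bigr)F(z).
\]
Comparing coefficients of $z^{n+1}$ and dividing by $1-q$ gives $[n+1]\,p_n=(a+bq^n)\,p_{n-1}$ for $n\ge1$. As $p_0=1=a+b$, this proves \eqref{product}.\qed

\paragraph{Proof of (i).}
As in \cite{AR}, we expand a geometric series. The odd part of \eqref{zigzag} is $\tan_q z:=\sin_q z/\cos_q z$. So (h) gives, as formal power series,
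\[
F(z)-1=\frac1s\,\frac{\tan_q(sz)}{1-\delta\tan_q(sz)}
=\frac1s\sum_{r\ge1}\delta^{r-1}\Biggl(\sum_{j\text{ odd}}\frac{E_j(q)}{[j]!}\,(sz)^j\Biggr)^{r}.
\]
Take the coefficient of $z^{n+1}$.\qed

\paragraph{Proof of (a) and (f).}
As in \cite{MD,AR}, we reverse time. Put $Y_i=-\operatorname{sgn}(\theta)X_{n-i}$ for $0\le i\le n$. These variables are i.i.d.\ Laplace, with parameter $1-\xi$ if $\theta>0$ and $\xi$ if $\theta<0$. Moreover,
\[
Y_i-\theta^{-1}Y_{i-1}=(X_{n-i+1}-\theta X_{n-i})/q ,
\]
so $A_n=\{Y_i>\theta^{-1}Y_{i-1}\text{ for }1\le i\le n\}$.\qed

\medskip
This completes the proof of Theorem~\ref{main}.

\section{Two by-products}

This section is not needed for Theorem~\ref{main}.

\paragraph{Other laws of $|X_0|$.}
The exponential law was used only in \eqref{powers}. Suppose that $f(x)=ag(x)\ind_{x>0}+bg(-x)\ind_{x<0}$, where $g$ is any probability density on $(0,\infty)$. With $g(y)$ in place of $e^{-y}$, the derivation of \eqref{series} is unchanged, and by the definition of $T$,
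\[
(T^k1)(0)=h_k:=\PP\bigl(|X_i|>q|X_{i-1}|\text{ for }1\le i<k\bigr).
\]
So Proposition~\ref{key} holds with $\sum_{k\ge0}h_kz^k$ in place of $e_q(z)$. For $q=1$, exchangeability gives $h_k=1/k!$ for every $g$. This explains the universality at $\theta=\pm1$ found in \cite{MD}.

\paragraph{Different tails.}
Aurzada and Raschel \cite{AR} propose bi-exponential laws with different tails as a problem for further research. The same argument handles them. For $\alpha,\beta>0$, define $c_0=0$, $d_0=1$ and
\[
c_{k+1}(\alpha,\beta)=1+\alpha\,c_k(\beta,\alpha),\qquad
d_{k+1}(\alpha,\beta)=c_{k+1}(\alpha,\beta)\,d_k(\beta,\alpha).
\]
Let $C_{\alpha,\beta}$ and $S_{\alpha,\beta}$ be the two series in \eqref{CS} with each $[k]!$ replaced by $d_k(\alpha,\beta)$.

\begin{corollary}
Let $f(x)=a\lambda e^{-\lambda x}\ind_{x>0}+b\mu e^{\mu x}\ind_{x<0}$ with $\lambda,\mu>0$. If $\theta>0$, then $p_n$ is still given by \eqref{product}. If $\theta<0$, put $\alpha=q\mu/\lambda$ and $\beta=q\lambda/\mu$. Then, as power series in $z$,
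\[
F(z)=\frac{C_{\alpha,\beta}+b\,S_{\beta,\alpha}}{C_{\beta,\alpha}-a\,S_{\alpha,\beta}} .
\]
\end{corollary}

\begin{proof}
Equation \eqref{renewal} holds for any density. Fold it using $u(x)=G(x/\lambda)$ and $v(x)=G(-x/\mu)$, $x\ge0$. If $\theta>0$, then $V=\binom uv$ satisfies the same equation $V=w+zM\,TV$ as before, so \eqref{pos} and \eqref{product} follow.

If $\theta<0$, write $T_\alpha$ for the operator $T$ with $\alpha$ in place of $q$. Then \eqref{fold} becomes
\[
u=1+az\,T_\alpha v,\qquad v=F-bz\,T_\beta u .
\]
By induction on $k$, the alternating product $T_\alpha T_\beta T_\alpha\cdots$ with $k$ factors maps $1$ to the function $e^{-c_k(\alpha,\beta)x}/d_k(\alpha,\beta)$. Iterating as before, we obtain
\[
u(0)=C_{\alpha,\beta}+aF\,S_{\alpha,\beta},\qquad v(0)=F\,C_{\beta,\alpha}-b\,S_{\beta,\alpha}.
\]
The claim follows from $u(0)=v(0)$.
\end{proof}

\begin{thebibliography}{9}

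\bibitem{AR}
F.~Aurzada and K.~Raschel,
\emph{Persistence probabilities of MA(1) sequences with Laplace innovations and $q$-deformed zigzag numbers},
arXiv:2512.14152 (2025).

\bibitem{AW}
F.~Aurzada and V.~Worf,
\emph{MA(1) processes with Laplace innovations conditioned to stay positive},
arXiv:2609.08794 (2026).

\bibitem{GR}
G.~Gasper and M.~Rahman,
\emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{MD}
S.~N.~Majumdar and D.~Dhar,
\emph{Persistence in a stationary time series},
Phys.\ Rev.\ E \textbf{64} (2001), 046123; arXiv:cond-mat/0106365.

\bibitem{St}
R.~P.~Stanley,
\emph{A survey of alternating permutations},
in: Combinatorics and Graphs, Contemp.\ Math.\ \textbf{531}, Amer.\ Math.\ Soc., 2010, 165--196.

\end{thebibliography}

\end{document}
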